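\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fail}{Fail}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Lifting local testability via an extremal word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code is locally testable if a test that reads few symbols accepts all codewords and rejects any other word with probability at least proportional to its distance from the code. Dikstein, Dinur, Harsha and Ron-Zewi proved that a Tanner code on a multilayer agreement sampler inherits this property from its local codes. Their main device is a self-correction procedure that runs for logarithmically many rounds while keeping the accumulated error under control.

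In this paper, we give a half-page proof that dispenses with this procedure. We take the word on which the test performs worst and apply each hypothesis once. The outcome is a linear inequality for the testability constant of the code, from which the theorem follows with better constants. The proof uses only the definitions.
\end{abstract}

\section{Introduction}

In this work, we revisit a local-to-global theorem for locally testable codes (LTCs), due to Dikstein, Dinur, Harsha and Ron-Zewi~\cite{DDHR}. It says that when the constraints of a code are arranged on a suitably expanding set system, the code is testable as soon as its small pieces are. The theorem applies to Reed-Muller codes and lifted codes. It was proposed as a route to LTCs with constant rate, distance and query complexity, which have since been constructed~\cite{DELLM,PK}. Our aim is to simplify its proof.

\paragraph{Tanner Codes.}
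Fix a family $T$ of subsets of a ground set $V$, and a base code $C_t$ on each $t\in T$. The Tanner code $C$ consists of the words whose restriction to every $t$ lies in $C_t$~\cite{Tanner}. Its natural test checks one random $t$, and we write $\Fail(w)$ for the probability that it rejects $w$. The code is $\rho$-locally testable if $\Fail(w)\ge\rho\cdot\dist(w,C)$ for all $w$. The constraints contained in a subset $s\subseteq V$ define a smaller Tanner code $C_s$.

\paragraph{Multilayer Agreement Samplers (MAS).}
An MAS adds two families $K,S$ of larger sets, so that one can sample a chain $v\in t\subseteq k\subseteq s$. It has two expansion properties. The first is agreement expansion, with parameter $\alpha$: functions on the sets $s$ that usually agree on shared sets $k$ can be stitched into one word. High-dimensional expanders give sparse examples of this~\cite{DK,DD}. The second is sampling, with parameter $\lambda$: for any $B\subseteq K$, few sets $t$ see much more than their share of $B$. The formal version is Definition~\ref{def:mas}.

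\paragraph{Main Result.}
We prove the following statement.

\begin{theorem}\label{thm:intro}
Let $C$ be a Tanner code on a $(\lambda,\delta,\alpha)$-MAS. Assume that every $C_k$ has distance $\delta$ and every $C_s$ is $\rho$-locally testable. If $\lambda\le\rho\delta\alpha/32$, then $C$ is $\rho\delta\alpha/4$-locally testable.
\end{theorem}

This contains the main theorem of \cite{DDHR} (Theorems 1.1 and 4.1 there), which assumes $\lambda\le\rho\delta\alpha/64$ and concludes $\rho\delta\alpha/16$-local testability. The full statement appears below as Theorem~\ref{thm:main}.

\paragraph{Overview of proof.}
Given a word $w$, one can decode it on every $s$ and stitch the results into a word $g$. The obstacle identified in \cite{DDHR} is that $g$ need not be a codeword, and bounding its distance from $C$ seems to require the very theorem being proved. For this reason \cite{DDHR} build a whole sequence of words. They show that each round halves the rejection probability, that the sequence ends in $C$, and that the distances travelled are bounded by a geometric series.

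We never construct a codeword. Since there are finitely many words, $C$ is $\kappa$-locally testable for some largest $\kappa>0$, about which we initially know nothing. Choose $w$ to be a word for which this constant is tight. We then have an equality for $w$ and an inequality for $g$, with the same $\kappa$:
\[
\Fail(w)=\kappa\cdot\dist(w,C)\le\kappa\cdot\dist(w,g)+\Fail(g).
\]
The hypotheses bound both $\dist(w,g)$ and $\Fail(g)$ by multiples of $\Fail(w)$. Cancelling $\Fail(w)$ leaves
\[
\rho\delta\alpha\le 3\kappa+8\lambda,
\]
which gives the theorem.

\paragraph{Relation to previous work.}
The theorem, the passage from $w$ to $g$, and the use of the sampler to bound $\Fail(g)$ are due to \cite{DDHR}. Theirs is the only earlier proof of this theorem that we know. Our contribution is the extremal choice of $w$, which removes the iteration and its analysis. We also compare all functions at a single random point $v$. This reduces the agreement and closeness claims of \cite{DDHR} (Claims 4.2 and 4.3) to one displayed line each.

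Arguing about an extremal object is a familiar idea. Oppenheim's trickling-down theorem~\cite{Opp} applies a local hypothesis to an extremal eigenfunction and solves the resulting inequality for the eigenvalue. In optimization, Ekeland's variational principle~\cite{Eke} converts a descent step into a bound on the distance to the solution set; see~\cite{AC}. Within coding theory, Dinur, Harsha, Kaufman and Ron-Zewi~\cite{DHKR} use agreement to strengthen a testability bound that is already known for the global code. We also feed a global testability bound into the argument, but it is the unknown constant $\kappa$ itself.

Repeated halving of the rejection probability also appears in low-degree testing~\cite{FS,HKSS}. Kaufman and Oppenheim~\cite{KO} and First and Kaufman~\cite{FK} give other expansion criteria for testability, under different hypotheses. Kaufman and Pham~\cite{KP} describe a related lifting result of Liu and Pham for sparse Grassmannian posets, which we know only from that description.

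\paragraph{Further Discussion.}
The better constants are a by-product, and tighter bookkeeping would improve those of the iterative proof as well. Since the setting is unchanged, the application to lifted codes in vector spaces \cite[Section 5]{DDHR} goes through as before.

\section{Preliminaries}

This section and the next recall the setting of \cite{DDHR}.

\subsection{Error Correcting Codes}
Fix a finite alphabet $\Sigma$. Let $U$ be a finite set with a probability distribution. For $x,y\in\Sigma^U$ put $\dist(x,y)=\Pr_{v\in U}[x(v)\ne y(v)]$. For the uniform distribution this is the relative Hamming distance. A code $C\subseteq\Sigma^U$ has \emph{distance $\delta$} if distinct codewords are at distance at least $\delta$. We put $\dist(x,C)=\min_{c\in C}\dist(x,c)$, read as $1$ if $C$ is empty. Codes need not be linear.

\subsection{Tanner Codes}
Let $T$ be a family of subsets of a finite set $V$, with base codes $C_t\subseteq\Sigma^t$. Their \emph{lift} to a set $a\subseteq V$ is
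\[
\{x\in\Sigma^a \;:\; x|_t\in C_t\text{ for all }t\in T\text{ with }t\subseteq a\}.
\]
We write $C$, $C_k$ and $C_s$ for the lifts to $V$, $k$ and $s$. If $k\subseteq s$ and $x\in C_s$, then $x|_k\in C_k$.

\subsection{Locally Testable Codes}
\begin{definition}[Local testability]
Given a distribution on $T$, put $\Fail(x)=\Pr_t[x|_t\notin C_t]$. The code $C$ is \emph{$\rho$-locally testable} if $\rho\cdot\dist(x,C)\le\Fail(x)$ for every $x\in\Sigma^V$.
\end{definition}
The same definition applies to $C_s$, given a distribution on the sets $t\subseteq s$.

\subsection{Sampler Graphs}
\begin{definition}[$\lambda$-sampler]\label{def:sampler}
A weighted bipartite graph, viewed as a distribution on pairs $(t,k)\in T\times K$, is a \emph{$\lambda$-sampler} if for all $B\subseteq K$ and $\theta>0$,
\[
\Pr_t\Big[\Pr[k\in B\mid t]>\Pr[k\in B]+\theta\Big]\le\frac{\lambda}{\theta^2}\Pr[k\in B].
\]
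\end{definition}

\subsection{Agreement Expanders}
Let $K,S$ be families of subsets of $V$. Let $\A$ be a weighted undirected graph on $S$ with edge labels in $K$. We view it as a distribution on triples $(s,s',k)$ with $k\subseteq s\cap s'$, symmetric in $s$ and $s'$. A collection $\{f_s\in\Sigma^s\}_{s\in S}$ is a \emph{$\delta$-ensemble} if on every edge $(s,s',k)$ the words $f_s|_k$ and $f_{s'}|_k$ are equal or at distance at least $\delta$.

\begin{definition}[Soundness]
The graph $\A$ is \emph{$(K,\alpha)$-sound for $\delta$-ensembles} if every $\delta$-ensemble admits a word $g\in\Sigma^V$ with
\[
\alpha\cdot\Pr[f_s|_k\ne g|_k]\le\Pr[f_s|_k\ne f_{s'}|_k].
\]
\end{definition}
An \emph{$\alpha$-agreement expander} satisfies this for all ensembles, with the larger quantity $\Pr[f_s\ne g|_s]$ on the left. It is therefore a special case.

\section{Multilayer Agreement Samplers}

\begin{definition}[MAS]\label{def:mas}
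Let $T,K,S$ be families of subsets of a finite set $V$. Let $(v,t,k,s)$ be a Markov chain through $V,T,K,S$ with $v\in t\subseteq k\subseteq s$, in which every element of every layer has positive probability. This system is a \emph{$(\lambda,\delta,\alpha)$-MAS} if:
\begin{enumerate}
\item Some graph $\A$, whose marginal on $(k,s)$ is that of the chain, is $(K,\alpha)$-sound for $\delta$-ensembles.
\item The distribution of $(t,k)$ is a $\lambda$-sampler.
\end{enumerate}
\end{definition}

All distances and tests use the distributions given by the chain, as in the averaging steps of \cite{DDHR}. Thus on $V$ we use the marginals of $v$ and $t$, and inside a set $k$ or $s$ we condition on that set.

We work in one probability space throughout. Draw $(s,s',k)$ from $\A$, and then draw $(v,t)$ from the chain conditioned on $k$. By the Markov property, both $(v,t,k,s)$ and $(v,t,k,s')$ are distributed as the chain.

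\section{Main Theorem -- Lifting Local Testability on an MAS}

We now state Theorem~\ref{thm:intro} in full.

\begin{theorem}[Main]\label{thm:main}
Let $\rho>0$, $\delta,\alpha\in(0,1]$ and $0\le\lambda\le\rho\delta\alpha/32$. Let $(V,T,K,S)$ be a $(\lambda,\delta,\alpha)$-MAS with base codes $\{C_t\}_{t\in T}$ satisfying:
\begin{enumerate}
\item \emph{Local distance:} each $C_k$, $k\in K$, has distance $\delta$.
\item \emph{Testability of the local codes:} each $C_s$, $s\in S$, is a nonempty $\rho$-locally testable code.
\end{enumerate}
Then the lifted code $C$ is $\rho\delta\alpha/4$-locally testable.
\end{theorem}

\subsection{Proof of the Main Theorem}

\begin{proof}
Write $\gamma=\rho\delta\alpha$. We may assume that $C\ne\Sigma^V$. Let
\[
\kappa=\min_{x\notin C}\frac{\Fail(x)}{\dist(x,C)}.
\]
Then $C$ is $\kappa$-locally testable, and we must show that $\kappa\ge\gamma/4$. Let $w$ attain the minimum, and put $\eps=\Fail(w)=\kappa\cdot\dist(w,C)$. Note that $0<\eps\le\kappa$.

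For each $s$, let $f_s\in C_s$ be nearest to $w|_s$. The testability of $C_s$, averaged over $s$, gives $\Pr[w(v)\ne f_s(v)]\le\eps/\rho$. Since $f_s|_k\in C_k$ for $k\subseteq s$, local distance makes $\{f_s\}$ a $\delta$-ensemble. Soundness then provides a word $g$ for which $\beta=\Pr[f_s|_k\ne g|_k]$ satisfies
\begin{equation}\label{eq:beta}
\delta\alpha\beta\le\delta\Pr[f_s|_k\ne f_{s'}|_k]\le\Pr[f_s(v)\ne f_{s'}(v)]\le 2\eps/\rho.
\end{equation}
The second inequality holds because distinct restrictions to $k$ are at distance at least $\delta$. The third holds because two different symbols cannot both equal $w(v)$. Hence $\beta\le2\eps/\gamma$. If $\beta\ge1/2$, then $\kappa\ge\eps\ge\gamma/4$ and we are done, so assume $\beta<1/2$.

Let $B=\{k\in K: g|_k\notin C_k\}$. It has probability at most $\beta$, since $f_s|_k\in C_k$. If $g|_t\notin C_t$, then every $k\supseteq t$ lies in $B$, so $\Pr[k\in B\mid t]=1>\Pr[k\in B]+1/2$. The sampler property with $\theta=1/2$ gives $\Fail(g)\le4\lambda\beta$. Moreover, since $v\in k$,
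\[
\dist(w,g)\le\Pr[w(v)\ne f_s(v)]+\Pr[f_s(v)\ne g(v)]\le\eps/\rho+\beta.
\]

Finally, $\kappa\cdot\dist(g,C)\le\Fail(g)$ by the definition of $\kappa$. The triangle inequality now gives
\begin{equation}\label{eq:final}
\eps=\kappa\cdot\dist(w,C)\le\kappa\cdot\dist(w,g)+\Fail(g)\le\kappa\Big(\frac{\eps}{\rho}+\beta\Big)+4\lambda\beta\le\frac{3\kappa+8\lambda}{\gamma}\,\eps,
\end{equation}
where the last step uses $\rho\ge\gamma$ and $\beta\le2\eps/\gamma$. Cancelling $\eps$, we get $3\kappa\ge\gamma-8\lambda\ge3\gamma/4$.
\end{proof}

\begin{remark}
The normalization $\alpha\le1$ is not listed in \cite[Theorem 4.1]{DDHR}, but it is used in the proof there. Nothing is lost by it. For $1<\alpha\le2$, their statement follows from Theorem~\ref{thm:main} applied with $\alpha/2$. For $\alpha>2$, the union bound $\alpha\beta\le\Pr[f_s|_k\ne f_{s'}|_k]\le2\beta$ forces $\beta=0$, so the first two inequalities of \eqref{eq:final} give $\kappa\ge\rho$. This cannot be improved: when $K=S=\{V\}$, every $\alpha$ is admissible and $C$ is itself the local code.
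\end{remark}

\end{document}
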